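# Rota's formula for Möbius bicomodule configurations via two commuting operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Carlier's Rota formula in full generality. Both sides of the formula equal $(PQ)^{-1}1$, where $P$ and $Q$ are two commuting summation operators. No separate theory of Möbius inversion for comodules is needed.

## 1. Known results and what is new

Rota [R, Theorem 1] compared the Möbius functions of two posets related by a Galois connection. Aguiar and Ferrer Santos [AF] gave a bimodule proof. Working with the decomposition spaces of Gálvez-Carrillo, Kock and Tonks [GKT2], Carlier proved that every Möbius bicomodule configuration satisfies

$$\mu^X\star_l\delta^R=\delta^L\star_r\mu^Y .$$

This is the main theorem of [C] (Theorem 4.5.2). His proof is the only one I know in this generality, although I could not search the literature.

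That proof first develops Möbius inversion for pointed comodules. It introduces nondegeneracy relative to the pointing, a word calculus for such simplices, new functors $\Phi_n^R$ and $\Phi_n^L$, a recursion in every degree, and a finite-length condition on each comodule. It then combines the resulting inversion formulas with a bicomodule structure.

**What is new** is a proof that dispenses with this relative theory. Let $P$ and $Q$ be left and right convolution with the constant function $1$. We show:

1. $Q\delta^R=1=P\delta^L$, by inspecting one triangle.
2. $PQ=QP$, by two base changes.
3. $P^{-1}=\mu^X\star_l(-)$ and $Q^{-1}=(-)\star_r\mu^Y$, by the geometric series.

The formula follows at once. The only outside result used is the multiplicativity of homotopy cardinality in fibre sequences.

**Credit.** For posets, (1) restates the definition of a Galois connection, and deducing Rota's formula by inverting zeta matrices is a classical argument. So is the geometric series for $\mu$. The idea behind (1), that extra degeneracies select initial objects, is known; I recall it from [GKW]. Statement (2) is a special case of Carlier's associativity law and uses the same two pullbacks. All three statements are proved below.

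## 2. Definitions and statement

### Counting

*Space* means $\infty$-groupoid, and fibres and pullbacks are homotopy fibres and homotopy pullbacks. A *monomorphism* is an equivalence onto a union of components. A space is *finite* if it has finitely many components, each with finite homotopy groups that vanish in high degrees. A map is *finite* if its fibres are.

A *function on $S$* is a function $\pi_0S\to\mathbb Q$. For $p:E\to S$, put $p^*\varphi=\varphi\circ p$. If $p$ is finite, put

$$(p_!\theta)(x)=\sum_{e\in\pi_0(E_x)}\theta(e)\prod_{k\ge1}|\pi_k(E_x,e)|^{(-1)^k}.$$

Thus $p_!1$ records the homotopy cardinalities of the fibres. For a monomorphism, it is the indicator function of the image. We use the usual rules for sums over fibres.

- **Projection:** $p_!p^*\varphi=\varphi\cdot p_!1$.
- **Base change:** $q^*p_!=p'_!\,q'^*$ for a pullback square $pq'\simeq qp'$ with $p$ finite.
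- **Fubini:** a composite of finite maps is finite, and $(pq)_!=p_!q_!$.

The first two are immediate from the definition. The third reduces, component by component, to the following standard consequence of the long exact homotopy sequence (see [GKT1]). If $F\to E\to S$ is a fibre sequence with $F$ and $S$ finite and $S$ connected, then $E$ is finite and the homotopy cardinalities satisfy $|E|=|F|\,|S|$.

The *operator* of a span $S\xleftarrow{p}E\xrightarrow{q}S$ with $p$ finite is $p_!q^*$. By base change and Fubini, composing spans by fibre product composes their operators.

### Möbius functions

For a simplicial space $Y$, let $\ell:Y_n\to Y_1$ be the long-edge map, which is $s_0$ when $n=0$. Let $\vec Y_n\subseteq Y_n$ consist of the simplices with no principal edge in the image of $s_0:Y_0\to Y_1$. In particular $\vec Y_0=Y_0$. A Möbius decomposition space satisfies

> **(M)** $s_0:Y_0\to Y_1$ is a monomorphism, and $\ell:\coprod_{n\ge0}\vec Y_n\to Y_1$ is finite.

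This is the property that allows its Möbius function to be defined [GKT2]:

$$\Phi_n^Y=(\ell|_{\vec Y_n})_!1,\qquad \mu^Y=\sum_{n\ge0}(-1)^n\Phi^Y_n .$$

### Configurations

A simplicial space $C$ is *Segal* if the principal edges give equivalences $C_n\simeq C_1\times_{C_0}\cdots\times_{C_0}C_1$. A simplicial map $v:C\to Y$ is *culf* if its naturality squares for endpoint-preserving maps are pullbacks. In particular, a culf map gives equivalences

$$(\ell,v):C_n\xrightarrow{\ \simeq\ }C_1\times_{Y_1}Y_n\qquad(n\ge0).\tag{$*$}$$

Let $B$ be an augmented bisimplicial space, with horizontal faces $d_k:B_{i,j}\to B_{i,j-1}$, vertical faces $e_k:B_{i,j}\to B_{i-1,j}$, and augmentations

$$u:B_{\bullet,0}\to X:=B_{\bullet,-1},\qquad v:B_{0,\bullet}\to Y:=B_{-1,\bullet}.$$

Carlier's definition of a *Möbius bicomodule configuration* includes the following conditions. They are the only ones we use.

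**(H1)** $X$ and $Y$ satisfy (M). The maps $d_0:B_{0,1}\to B_{0,0}$ and $e_1:B_{1,0}\to B_{0,0}$ are finite.

**(H2)** The row $B_{0,\bullet}$ and the column $B_{\bullet,0}$ are Segal, and $u$ and $v$ are culf.

**(H3)** (Stability.) For $k=0,1$, the following square is a pullback:

$$\begin{array}{ccc}
B_{1,1}&\xrightarrow{\ d_k\ }&B_{1,0}\\
{\scriptstyle e_k}\big\downarrow&&\big\downarrow{\scriptstyle e_k}\\
B_{0,1}&\xrightarrow{\ d_k\ }&B_{0,0}.
\end{array}$$

**(H4)** (Complete pointings.) The row $C=B_{0,\bullet}$, augmented by $d_0:=u:C_0\to C_{-1}=X_0$, has extra bottom degeneracies $s=s_{-1}:C_{n-1}\to C_n$ for $n\ge0$. They are monomorphisms and satisfy the simplicial identities, in particular

$$d_0s\simeq\mathrm{id},\qquad d_{k+1}s\simeq sd_k,\qquad ss\simeq s_0s .$$

The column, augmented by $Y_0$, has extra top degeneracies $t$ with the mirror-image properties.

Let $\delta^R$ and $\delta^L$ be the indicator functions of the images of $s:X_0\to B_{0,0}$ and $t:Y_0\to B_{0,0}$. For functions $\alpha$ on $X_1$, $\theta$ on $B_{0,0}$ and $\beta$ on $Y_1$, put

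$$\alpha\star_l\theta=e_{1!}(u^*\alpha\cdot e_0^*\theta),\qquad
\theta\star_r\beta=d_{0!}(d_1^*\theta\cdot v^*\beta).$$

These are the homotopy cardinalities of Carlier's functors and convolutions. We omit his bars $|\cdot|$.

> **Theorem.** Under (H1)–(H4), and hence for every Möbius bicomodule configuration,
> $$\mu^X\star_l\delta^R=\delta^L\star_r\mu^Y .$$

## 3. Proof

Define operators on the functions on $B_{0,0}$ by

$$P=e_{1!}\,e_0^*,\qquad Q=d_{0!}\,d_1^* .$$

Write $C=B_{0,\bullet}$, and view $f\in C_1$ as an arrow from $d_1f$ to $d_0f$. Then $(Q\theta)(c)$ is the weighted sum of $\theta(c')$ over all arrows $c'\to c$.

Reversing the order of vertices turns the column, with $u$ and $t$, into a pointed row of the same kind. It exchanges $e_0$ and $e_1$ on $B_{1,0}$ and leaves $\mu^X$ unchanged. In Lemmas 1 and 3 it therefore suffices to treat $Q$.

**Lemma 1.** $Q\delta^R=1=P\delta^L$.

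*Proof.* We claim that an arrow $f$ lies in the image of $s:C_0\to C_1$ if and only if its source lies in the image of $s:C_{-1}\to C_0$.

"Only if" follows from $d_1s\simeq sd_0$. Conversely, suppose $d_1f\simeq sx$. The first, second and long edges of the triangle $sf\in C_2$ are

$$d_2sf\simeq ssx\simeq s_0(sx),\qquad d_0sf\simeq f,\qquad d_1sf\simeq s(d_0f).$$

The first edge is an identity, so the unit law of the Segal space $C$ gives $f\simeq s(d_0f)$. This proves the claim.

(Explicitly, the Segal condition says that $d_0$ identifies triangles with first edge $s_0c$ with arrows out of $c$. Its section $s_0$ is then its inverse. So each such triangle is equivalent to some $s_0g$, whose second and long edges are both $g$.)

Since $s:C_0\to C_1$ is a monomorphism, the claim says that $d_1^*\delta^R=s_!1$. Hence

$$Q\delta^R=d_{0!}s_!1=(d_0s)_!1=1.\qquad\blacksquare$$

**Lemma 2.** $PQ=QP$.

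*Proof.* By (H1) and (H3), the maps $d_0$ and $e_1$ out of $B_{1,1}$ are finite. Base change in the two squares of (H3) gives

$$PQ=e_{1!}\,(e_0^*d_{0!})\,d_1^*=(e_1d_0)_!\,(d_1e_0)^*,$$

$$QP=d_{0!}\,(d_1^*e_{1!})\,e_0^*=(d_0e_1)_!\,(e_0d_1)^*.$$

These agree because horizontal and vertical faces commute. $\blacksquare$

**Lemma 3.** $P$ and $Q$ are invertible, with $P^{-1}\theta=\mu^X\star_l\theta$ and $Q^{-1}\theta=\theta\star_r\mu^Y$.

*Proof.* Let $C_n^+=v^{-1}(\vec Y_n)\subseteq C_n$, and let $N$ be the operator of the span $C_0\xleftarrow{d_0}C_1^+\xrightarrow{d_1}C_0$. By $(*)$ for $n=0$, the map $s_0:C_0\to C_1$ is a monomorphism with complement $C_1^+$. Thus $Q=I+N$.

By the Segal condition, $C_n^+$ is the $n$-fold fibre product of $C_1^+$ over $C_0$. So $N^n$ is the operator of the span

$$C_0\xleftarrow{d_0\ell}C_n^+\xrightarrow{d_1\ell}C_0 .$$

By $(*)$, the map $\ell:C_n^+\to C_1$ is the pullback of $\vec Y_n\to Y_1$ along $v$. It is therefore finite, with $\ell_!1=v^*\Phi_n^Y$. Hence, for all $n\ge0$,

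$$N^n\theta=d_{0!}\,\ell_!\,\ell^*d_1^*\theta=d_{0!}(d_1^*\theta\cdot v^*\Phi_n^Y)=\theta\star_r\Phi_n^Y .$$

Each fibre of $d_0$ has finitely many components, and by (M), $v^*\Phi_n^Y$ vanishes on each of them for large $n$. So

$$\theta\star_r\mu^Y=\sum_{n\ge0}(-1)^nN^n\theta ,$$

and the sum is finite at each point. We may apply $N$ to such a sum term by term, because each value of $N\theta$ is a fixed finite linear combination of values of $\theta$. By telescoping, the series is a two-sided inverse of $I+N$. $\blacksquare$

**Proof of the Theorem.** By the three lemmas,

$$\mu^X\star_l\delta^R=P^{-1}Q^{-1}1=Q^{-1}P^{-1}1=\delta^L\star_r\mu^Y.\qquad\blacksquare$$

## 4. Remarks

These remarks are not needed for the proof.

**The classical case.** For a Galois connection $F\dashv G$ of locally finite posets, $B_{0,0}$ is the set of pairs $(x,y)$ with $Fx\le y$, or equivalently $x\le Gy$. Here

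$$(P\theta)(x,y)=\sum_{x\le x'\le Gy}\theta(x',y),\qquad (Q\theta)(x,y)=\sum_{Fx\le y'\le y}\theta(x,y').$$

The functions $\delta^R$ and $\delta^L$ indicate $Fx=y$ and $x=Gy$. The theorem becomes Rota's identity

$$\sum_{x':\,Fx'=y}\mu^X(x,x')=\sum_{y':\,Gy'=x}\mu^Y(y',y).$$

**Where the saving lies.** Carlier carries the pointing through the whole alternating sum. This requires, in every degree, an equivalence $C_{-1a\dots a}\simeq\vec C_{n-1}$ between spaces of simplices that are nondegenerate relative to the pointing. These equivalences are asserted in the proof of [C, Proposition 4.4.3].

Here the pointing is used once, before any alternating sum appears. Lemma 1 amounts to a proof of the case $n=1$, and the higher cases are never needed. This removes the relative word calculus, the functors $\Phi_n^R$ and $\Phi_n^L$, their recursion, and the finite-length hypotheses on the two comodules. The bicomodule theorem shrinks to Lemma 2, which does not involve $X$ or $Y$. Carlier's comodule inversion formulas [C, Theorem 4.5.1] come out as $Q^{-1}1=\delta^R$ and $P^{-1}1=\delta^L$.

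**A caution about one example in [C].** Condition (H4) follows Carlier's formal definition, in which a pointed row is a presheaf on finite linear orders with bottom-preserving maps [C, §§2.1, 4.4]. The sets-and-posets example, as described in [C, §§2.5, 4.7], does not have a left pointing in this sense. There $Y_0$ is a point, so the identities $e_1t\simeq\mathrm{id}$ and $e_0t\simeq tv$ would make every finite poset the join of a set with one fixed poset. That fixed poset would have to be empty, making every finite poset discrete.

This affects only that example, and the Möbius function stated there is correct. Let $m(A)=(-1)^{|A|}$ for discrete posets $A$, and $m(A)=0$ otherwise. Summing over down-sets gives $(m*\zeta)(A)=\sum_{S\subseteq\min A}(-1)^{|S|}$, which is $1$ for empty $A$ and $0$ otherwise.

## References

[AF] M. Aguiar and W. Ferrer Santos, *Galois connections for incidence Hopf algebras of partially ordered sets*, Adv. Math. 151 (2000), 71–100.

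[C] L. Carlier, *Incidence bicomodules, Möbius inversion, and a Rota formula for infinity adjunctions*, arXiv, January 2018. Numbering follows the revised version.

[GKT1] I. Gálvez-Carrillo, J. Kock and A. Tonks, *Homotopy linear algebra*, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 293–325.

[GKT2] I. Gálvez-Carrillo, J. Kock and A. Tonks, *Decomposition spaces, incidence algebras and Möbius inversion II: completeness, length filtration, and finiteness*, Adv. Math. 333 (2018), 1242–1292.

[GKW] R. Garner, J. Kock and M. Weber, *Operadic categories and décalage*, Adv. Math. 377 (2021). Cited from memory, for credit only.

[R] G.-C. Rota, *On the foundations of combinatorial theory I. Theory of Möbius functions*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 2 (1964), 340–368.
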